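# Fermi gas at the two ends of the BCS-BEC crossover: Closed-form asymptotics of the t-matrix approaches with any degree of self-consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The t-matrix approximation for an attractive Fermi gas has six variants, depending on which fermion lines are dressed. Pini, Pieri, and Strinati compared five of them, mostly numerically. Here all six are solved analytically in the BEC limit, through first order in the gas parameter. Closed forms result for the scattering length of the composite bosons, for the shift $\alpha(k_Fa_F)^3/3\pi$ of the critical temperature, and for the correction to Tan's contact. For the fully self-consistent approach we find $\alpha=-1.1006$, in place of the value $-1$ in use since 1993. We also correct the value for the extended t-matrix approach and supply the missing one for $(GG)G_0$. In the BCS limit we obtain the term of $\ln T_c$ linear in $k_Fa_F$, for the four variants that have a transition there.

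## I. INTRODUCTION

Diagrammatic theories of the BCS-BEC crossover have no small parameter near unitarity. Their content can be determined analytically at the two ends of the crossover, and those limits provide the benchmarks for numerical solutions.

Since the work of Nozières and Schmitt-Rink [1], the t-matrix approximation has been used without self-consistency [2], with partial self-consistency [3,4], and with full self-consistency [5,6]. Pini, Pieri, and Strinati [7] solved five variants with the same numerical accuracy. They identified a diagram missing from the analysis of Ref. [5], which lowers the scattering length $a_B$ of the composite bosons from $2a_F$ to $1.158a_F$. The value of this diagram was taken from a numerical estimate in Ref. [8].

The analytic picture has nevertheless remained incomplete. For the coefficient $\alpha$ of the strong-coupling shift of $T_c$, Ref. [7] retains the fully self-consistent value of Ref. [5], which omits the additional diagram. Two further values are quoted without derivation, and one is listed as unavailable. In weak coupling only the prefactor of $T_c$ is given. The next coefficient is still a fitting parameter in the recent study by Zhang *et al.* [9].

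The aim of this paper is to determine these coefficients for all variants at once, including a sixth one, $(GG_0)G$, not considered in Ref. [7]. For the fully self-consistent approach, with $\varphi=\arccos(1/3)$, we obtain

$$\frac{a_B}{a_F}=\frac1\pi\Big(\frac{45\varphi}{2}+32+11\sqrt2-22\sqrt3\Big)-\frac{32}{3}\simeq1.15785,\tag{1}$$

$$\alpha=\frac{28}{9}-\frac1\pi\Big(\frac{81\varphi}{16}+\frac{40}{3}+\frac{383\sqrt2}{72}-8\sqrt3\Big)\simeq-1.10060 .\tag{2}$$

Our results are asymptotic expansions of the normal-phase solution connected to the dilute limit. We do not address the convergence of the series or the uniqueness of that solution. All decimals are evaluations of closed expressions, except those based on the cited data.

Section II defines the six approaches. Sections III and IV treat strong and weak coupling, and Sec. V concludes. Appendix A evaluates the integrals, and Appendix B rederives the density equation by a second route.

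## II. THE SIX t-MATRIX APPROACHES

### A. Basic equations

We consider a balanced gas with a contact interaction, of density $n=k_F^3/3\pi^2$. We set $\hbar=k_B=m=1$, $x=k_Fa_F$, $\xi_k=k^2/2-\mu$, and $\int_{\mathbf k}=\int d\mathbf k/(2\pi)^3$.

It is convenient to use $g=-G$ and $s=-\Sigma$, with the transform $F(z)=\int d\tau\,e^{z\tau}F(\tau)$. The equations of Ref. [7] then read

$$g(\mathbf k,z)^{-1}=\xi_k-z-s(\mathbf k,z),\tag{3}$$

$$s(\mathbf k,\tau)=-\int_{\mathbf Q}\Gamma(\mathbf Q,\tau)\,g^{(c)}(\mathbf Q-\mathbf k,-\tau),\tag{4}$$

$$\Gamma(\mathbf Q,z)^{-1}=-\frac1{4\pi a_F}-R(\mathbf Q,z),\qquad R=g^{(a)}*g^{(b)} .\tag{5}$$

Here $(g*g')(\mathbf Q,\tau)=\int_{\mathbf k}g(\mathbf k,\tau)g'(\mathbf Q-\mathbf k,\tau)$, and the usual constant $\int_{\mathbf k}k^{-2}$ is subtracted from $R(\mathbf Q,z)$.

The approach $(G^{(a)}G^{(b)})G^{(c)}$ is specified by two integers. The first, $\ell\in\{0,1,2\}$, counts the dressed lines in $R$. The second is $c=1$ if $g^{(c)}$ is dressed and $c=0$ otherwise. We also write $j=\ell(\ell-1)/2$, which equals 1 only when both lines of $R$ are dressed.

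### B. Quantities of interest

The density and the contact are

$$\frac n2=-\int_{\mathbf k}g(\mathbf k,0^-),\qquad C=\int_{\mathbf Q}\Gamma(\mathbf Q,0^-),$$

and $T_c$ follows from the Thouless criterion $\Gamma(0,0)^{-1}=0$. For $x\to0^+$ we shall show that

$$\frac{T_c}{T_c^{\rm BEC}}=1+\alpha\frac{x^3}{3\pi}+O(x^5),\qquad \frac{a_F\,C(T_c)}{4\pi n}=1+\alpha_C\frac{x^3}{3\pi}+O(x^5),\tag{6}$$

where $T_c^{\rm BEC}\simeq0.218E_F$. As in Ref. [7], $a_B$ is defined by $\mu_B\equiv2\mu+a_F^{-2}\simeq2\pi a_Bn$ at $T_c$.

## III. ANALYTIC RESULTS IN THE BEC LIMIT

In this Section $a_F=1$, so that $T\sim x^2$ and $\pi n=x^3/3\pi$. Terms exponentially small in $1/T$ are dropped, and $\tau$ runs over the whole real axis.

### A. Expansion in the number of thermal pairs

The bare propagator is $g_0=\theta(\tau)e^{-\xi_k\tau}$, with $\xi_k\gtrsim1/2$. The vacuum pair propagator is

$$\Gamma_0(\mathbf Q,z)=4\pi f\Big(\frac{Q^2}{4}-2\mu-z\Big),\qquad f(y)=\frac1{\sqrt y-1}.\tag{7}$$

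It has the pole $8\pi/(\varepsilon_Q-z)$, with $\varepsilon_Q=Q^2/4-\mu_B$. Like $g_0$, it vanishes for $\tau<0$.

In any diagram for $s$ or $R$, all vertices lie on an unbroken chain of $g_0$ lines. Their time separations are therefore cut off exponentially on a scale of order one, and $R$ is analytic in a strip about ${\rm Re}\,z=0$. For thermal wave vectors, the only singularity of $\Gamma$ in this strip is a shifted pole $Z_Q/(E_Q-z)$. The bosonic frequency sum then gives

$$\Gamma(\mathbf Q,\tau)=\bar\Gamma(\mathbf Q,\tau)+Z_Qb_Qe^{-E_Q\tau},\qquad b_Q=\frac1{e^{E_Q/T}-1},\tag{8}$$

where $\bar\Gamma$ is obtained by replacing the sum with an integral.

The temperature now enters only through $b_Q$. Each such factor costs one power of $n_B=\int_{\mathbf Q}b_Q$, and the fermionic gap excludes any compensating small denominator. Equations (3)–(5) can thus be iterated in powers of $n_B$. Ordering terms by the lines that run backward in time is borrowed from the diagrammatic virial expansion [10].

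For a pair with wave vector $\mathbf Q$ and a constituent with wave vector $\mathbf k$, define

$$\mathbf q=\mathbf k-\frac{\mathbf Q}{2},\quad D=1+q^2,\quad w=\frac{8\pi}{D^2},\quad \zeta=\xi_{\mathbf Q-\mathbf k}-\varepsilon_Q=D-\xi_k .$$

The weight $w$ is normalized, $\int_{\mathbf q}w=1$. Primes will refer to a second pair $(\mathbf Q',\mathbf k')$.

The two factors in Eq. (4) have opposite time arguments, so $s=0$ at zeroth order. At first order exactly one factor runs backward, which leaves two terms.

(i) The thermal part of $\Gamma$ runs backward. With $\mathbf k'=\mathbf k$,

$$s_1(\mathbf k,z)=-\int_{\mathbf Q'}\frac{8\pi b_{Q'}}{z+\zeta'}.$$

The pole at $z=-\zeta'$ gives $\delta g=g-g_0\simeq g_0sg_0$ a negative-time part,

$$\delta g(\mathbf k',\tau<0)=-\int_{\mathbf Q'}b_{Q'}\,w'\,e^{\zeta'\tau}.\tag{9}$$

(ii) The line $g^{(c)}$ runs backward, which requires $c=1$. By Eq. (9),

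$$s_2(\mathbf k,z)=c\int_{\mathbf Q'}b_{Q'}\int_{\mathbf k'}w'\,\Gamma_0(\mathbf k+\mathbf k',z-\zeta').\tag{10}$$

Since $s_2$ vanishes for $\tau<0$, it does not feed back into Eq. (9). The first-order iteration therefore closes.

Subtracting the pole at $z=-\zeta'$ leaves the positive-time part of $\delta g$. With $\eta=\xi_k-z$,

$$\delta g^+(\mathbf k,z)=-8\pi\int_{\mathbf Q'}b_{Q'}\Big[\frac1{\eta D'^2}+\frac1{\eta^2D'}\Big]_{\mathbf k'=\mathbf k}+\frac{s_2(\mathbf k,z)}{\eta^2}.\tag{11}$$

The bubble is $R=R_0+\ell\,r+j\,\delta g*\delta g$, where $r=\delta g*g_0$ has the transform

$$r(\mathbf Q,z)=\int_{\mathbf k}\delta g^+(\mathbf k,z-\xi_{\mathbf Q-\mathbf k}).\tag{12}$$

Both $R_0$ and $r$ vanish for $\tau<0$. Hence $\bar\Gamma(\tau<0)$ is $O(n_B^2)$, and it is present only if $j=1$.

### B. Interaction between composite bosons

To first order the pole moves to $E_Q=\varepsilon_Q-8\pi\ell\,r(\mathbf Q,\varepsilon_Q)$. At this frequency $\eta=D$, and the propagator $\Gamma_0$ in Eq. (10) equals $4\pi f(y)$, with

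$$y=D+D'-\tfrac14(\mathbf q-\mathbf q'+\mathbf P)^2,\qquad \mathbf P=\tfrac12(\mathbf Q-\mathbf Q').\tag{13}$$

We write $\langle\cdots\rangle_P=\int_{\mathbf q}\int_{\mathbf q'}ww'(\cdots)$, and omit the subscript when $P=0$.

The Fourier transforms of $w$ and $1/D$ are $e^{-\rho}$ and $e^{-\rho}/4\pi\rho$. In the bracket of Eq. (11) we may therefore use $\int_{\mathbf k}w'/D=\int_{\mathbf k}w/D'=1/(4+P^2)$. This gives

$$E_Q=\varepsilon_Q+\int_{\mathbf Q'}b_{Q'}V(P)+O(n_B^2),\qquad V(P)=4\pi\ell\Big[\frac4{4+P^2}-c\,\langle f\rangle_P\Big].\tag{14}$$

The first term is the fermion-exchange amplitude of Refs. [5,11]. The second is the additional diagram of Ref. [7], now with its dependence on $P$.

All strong-coupling results will be expressed through the constants

$$M_1=\langle f\rangle,\quad M_2=\langle f^2\rangle,\quad L=-\langle f'\rangle,\quad J=\Big\langle\frac{2f}{D}-f'\Big\rangle,$$

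where $f'=df/dy$, and through the coefficient $I$ in $\langle f\rangle_P=M_1+IP^2+O(P^4)$. Appendix A shows that

$$\begin{aligned}
M_1&=\frac{19}{3}+\frac1\pi\Big(11\sqrt3-16-\frac{11\sqrt2}{2}-\frac{45\varphi}{4}\Big)\simeq0.42107,\\
M_2&=-\frac{49}{3}+\frac1\pi\Big(63\varphi+\frac{32}{3}-\frac{10\sqrt2}{3}-18\sqrt3\Big)\simeq0.32260,\\
L&=-\frac{34}{3}+\frac1\pi\Big(\frac{297\varphi}{8}+12+\frac{13\sqrt2}{12}-\frac{27\sqrt3}{2}\Big)\simeq0.07768,\\
4I&=-\frac{37}{9}+\frac1\pi\Big(\frac{81\varphi}{16}+\frac{40}{3}+\frac{383\sqrt2}{72}-8\sqrt3\Big)\simeq0.10060,\\
J&=\frac{3M_1+M_2}{4}\simeq0.39646 .
\end{aligned}\tag{15}$$

The Thouless criterion is $E_0=0$. It yields $\mu_B\simeq V(0)n_B$, that is,

$$a_B/a_F=\ell\,(1-cM_1).\tag{16}$$

Expanding Eq. (14) for thermal wave vectors gives the dispersion at $T_c$,

$$E_Q=\frac{Q^2}{4}\Big[1-\pi\ell\,(1+4cI)\,n_B+O(x^5)\Big].\tag{17}$$

### C. Density equation

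To relate $n_B$ to $n$ we adapt the counting argument of Luttinger and Ward [12]. Equation (3) implies

$$-g=-g_0+\partial_z\ln(1-g_0s)+g\,\partial_zs .$$

We integrate this over the imaginary frequency axis, with the usual convergence factor. The first term gives nothing because $g_0(0^-)=0$. The second gives nothing because $g_0s$ is small and vanishes at infinity. In the third, $\partial_z$ acts as multiplication by $\tau$. Inserting Eq. (4) and reversing $\tau$, we obtain

$$\frac n2=\int_{\mathbf Q}\int d\tau\,\tau\,\Gamma(\mathbf Q,-\tau)\,(g*g^{(c)})(\mathbf Q,\tau).\tag{18}$$

Suppose first that $g*g^{(c)}$ is replaced by $R$. The thermal term of Eq. (8) then contributes $Z_Qb_Q\,\partial_zR(\mathbf Q,E_Q)=b_Q$.

The term $\bar\Gamma$ contributes the frequency integral of $\Gamma\partial_zR=\partial_z\ln\Gamma$, which vanishes. To see this, factor out of $\Gamma$ the vacuum propagator with its pole moved to $E_Q>0$. This factor has no zeros or singularities for ${\rm Re}\,z<0$, and so does not contribute. The remaining factor stays close to one and tends to one at infinity.

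Thus $R$ accounts for exactly $n_B$ in Eq. (18). The remainder is governed by the identity

$$g*g^{(c)}-R=(1+c-\ell)\,r+(c-j)\,\delta g*\delta g .\tag{19}$$

It vanishes for $(GG)G$ and $(GG_0)G_0$. For these two approaches $n=2n_B$ to all orders in $n_B$.

For the other approaches we need both terms of Eq. (19) at leading order, where the thermal wave vectors can be set to zero.

(i) The function $r$ lives at $\tau>0$ and multiplies the thermal part of $\Gamma$. It contributes $8\pi n_B\,\partial_zr$. Equations (10)–(12), with $\int_{\mathbf q}D^{-4}=1/64\pi$, give

$$8\pi\,\partial_zr=\chi\,n_B,\qquad \chi=-3\pi+4\pi cJ.\tag{20}$$

(ii) The function $\delta g*\delta g$ is already of second order. Only its part at $\tau<0$ matters, and this multiplies $\Gamma_0$. By Eq. (9) it contributes $-n_B^2\langle\partial_z\Gamma_0\rangle=-4\pi Ln_B^2$, with the derivative taken at $z=-\zeta-\zeta'$.

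Altogether,

$$\frac n2=n_B+Xn_B^2\,[1+O(x^2)],\qquad X=(1+c-\ell)\chi-4\pi(c-j)L.\tag{21}$$

### D. Critical temperature

For a quadratic dispersion, $T_c$ is proportional to $n_B^{2/3}$ divided by the boson mass. Equations (17) and (21) therefore give

$$\frac{T_c}{T_c^{\rm BEC}}=1-\Big[\pi\ell(1+4cI)+\frac23X\Big]\frac n2+O(x^5).$$

This is the first of Eqs. (6), with

$$\boxed{\;\alpha=-\frac\ell2(1+4cI)+(1+c-\ell)\Big(1-\frac43cJ\Big)+\frac43(c-j)L\;}\tag{22}$$

The first term is the mass renormalization of the pairs. The other two arise when the self-energy and the bubble are dressed inconsistently, so that the number of pairs differs from $n/2$.

### E. Tan's contact

The residue satisfies $Z_Q^{-1}=\partial_zR(\mathbf Q,E_Q)$. Here $\partial_zR_0=1/8\pi\kappa$, with $\kappa^2=1-(E_Q-\varepsilon_Q)\simeq1-V(0)n_B$. Hence

$$Z\simeq8\pi\kappa\,(1-\ell\chi n_B)\simeq8\pi\,\big[1-(2\pi a_B+\ell\chi)\,n_B\big].\tag{23}$$

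The negative-time part of $\bar\Gamma$ comes from $j\,\Gamma_0(\delta g*\delta g)\Gamma_0$. By Eq. (9), both factors $\Gamma_0$ are evaluated at $z=-\zeta-\zeta'$. Therefore

$$C=Zn_B+16\pi^2jM_2\,n_B^2 .$$

Eliminating $n_B$ with Eq. (21) gives the second of Eqs. (6), with

$$\alpha_C=-\frac{a_B}{a_F}+(1+c)\Big(\frac32-2cJ\Big)+2(c-j)L+jM_2 .\tag{24}$$

This result tests the completeness of the expansion. The conserving $(GG)G$ approach must obey Tan's relation $C=-4\pi\,\partial\mathcal F/\partial a_F^{-1}$ [13]. The part of its free-energy density $\mathcal F$ that depends on $a_F$ is $-n_B/a_F^2+2\pi a_Bn_B^2$, so the relation requires $\alpha_C=a_B/2a_F=1-M_1$.

Equation (24) gives $\alpha_C=1+2M_1-4J+M_2$. The two expressions agree precisely because $4J=3M_1+M_2$, an identity derived independently in Appendix A.

### F. Summary and comparison with earlier results

**Table I.** Strong-coupling coefficients from Eqs. (16), (22), and (24). The last two columns are the analytic and extrapolated values of $\alpha$ listed in Ref. [7].

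| Approach | $a_B/a_F$ | $\alpha_C$ | $\alpha$ | analytic [7] | extrapolated [7] |
|---|---|---|---|---|---|
| $(G_0G_0)G_0$ | 0 | 3/2 | 1 | 1 | 1.02 |
| $(G_0G_0)G$ | 0 | 1.5695 | 1.0464 | 1.07 | 1.12 |
| $(GG_0)G_0$ | 1 | 1/2 | −1/2 | −0.5 | −0.48 |
| $(GG_0)G$ | 0.5789 | 0.9906 | 0.0247 | not studied | not studied |
| $(GG)G_0$ | 2 | −0.3328 | −2.1036 | not available | −2.00 |
| $(GG)G$ | 1.1579 | 0.5789 | −1.1006 | −1 | −1.02 |

(i) All scattering lengths of Ref. [7] are recovered, as are the values $\alpha=1$ [7] and $\alpha=-1/2$ [4]. The number $0.842$ of Refs. [7,8] is $2M_1$.

(ii) For $(GG)G$ we find $\alpha=-1-4I$. The diagram that corrects $a_B$ also increases the mass of the pairs. That $\alpha<-1$ can be seen without evaluating any integral. Expanding Eq. (13) in $\mathbf P$ gives

$$I=\Big\langle-\frac{f'}{4}+\frac{(\mathbf q-\mathbf q')^2f''}{24}\Big\rangle,$$

and both terms are positive.

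(iii) For $(G_0G_0)G$ we find $1.0464$ instead of $1.07$. The calculation behind the latter value is not given in Ref. [7], so we cannot locate the difference. Appendix B confirms our density equation.

(iv) For $(GG_0)G$, $\alpha$ is positive. Dressing the pair propagator thus does not always make $T_c$ approach $T_c^{\rm BEC}$ from below.

(v) The three revised or previously missing values lie $0.07$–$0.10$ below the extrapolations of Ref. [7]. At $x=0.3$ this amounts to a relative change in $T_c$ of at most $3\times10^{-4}$.

The data of Ref. [7] suggest that the difference is an extrapolation error. At $x=1$ they correspond to effective values $\alpha=-0.36$, $-1.13$, and $-0.51$ for $(GG_0)G_0$, $(GG)G_0$, and $(GG)G$. In each case the extrapolation stops short of Eq. (22) by 10–15% of the distance to be covered, including the first case, where the analytic value is undisputed. We have not repeated the numerical solution.

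## IV. ANALYTIC RESULTS IN THE BCS LIMIT

For $x\to0^-$ we write

$$\ln\frac{T_c}{T_c^{\rm BCS}}=\lambda_0+\lambda_1x+o(x),\qquad T_c^{\rm BCS}=\frac{8e^{\gamma-2}}{\pi}E_F\,e^{\pi/2x},\tag{25}$$

where $\gamma$ is Euler's constant. The constants $\lambda_0$ are known [7,8], and we determine $\lambda_1$.

For $\ell=1$ the mean-field shift enters only one line of the bubble and removes the transition. This was explained in Ref. [7] for $c=0$, and the argument does not depend on $c$. We are left with $\ell=0$ and $\ell=2$.

### A. Normal-state input

Since $T_c$ is exponentially small, the self-energy can be evaluated at $T=0$. The Cooper logarithms of $\Gamma$ at small $Q$ are integrable in Eq. (4), so they do not alter the counting of powers of $x$.

Through second order, every approach then has the self-energy $2\pi a_Fn^{(c)}+\Sigma^{(2)}$. Here $n^{(c)}$ is the density carried by $G^{(c)}$, and $\Sigma^{(2)}$ is the standard second-order term of the dilute Fermi gas. Dressing the lines inside $\Sigma^{(2)}$ affects only higher orders.

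We use the following known properties of $\Sigma^{(2)}$ [12,14,15]. It leaves the Fermi surface at $k_F$, and it contributes $4(11-2\ln2)x^2/15\pi^2$ to $\mu/E_F$. The effective mass and the quasiparticle residue are

$$\frac{m^*}{m}=1+\frac{8(7\ln2-1)}{15\pi^2}x^2,\qquad Z_F=1-\frac{4\ln2}{\pi^2}x^2.\tag{26}$$

For $c=1$ one has $n^{(c)}=n$. For $c=0$ one has instead $n^{(c)}=n(\mu/E_F)^{3/2}\simeq n(1+2x/\pi)$. Therefore

$$\frac{\mu}{E_F}=1+\frac{4x}{3\pi}+\mu_2x^2+o(x^2),\qquad \mu_2=\frac{4(21-10c-2\ln2)}{15\pi^2}.\tag{27}$$

### B. Critical temperature

For $\ell=0$ the Thouless criterion is the BCS equation with $\mu$ in place of $E_F$. Hence

$$\ln\frac{T_c}{T_c^{\rm BCS}}=\ln\frac\mu{E_F}+\frac{\pi}{2x}\Big(\sqrt{\frac{E_F}{\mu}}-1\Big)=-\frac13+\Big(\frac5{3\pi}-\frac{\pi\mu_2}{4}\Big)x+o(x),$$

which gives

$$\lambda_0=-\frac13,\qquad\lambda_1=\frac{4+10c+2\ln2}{15\pi}\qquad(\ell=0).\tag{28}$$

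For $\ell=2$ the constant $\Sigma(k_F,0)$ is absorbed into $\mu$ on both lines of the bubble. Near the Fermi surface $G\simeq Z_F/[i\omega-k_F(k-k_F)/m^*]$, so the Cooper logarithm is multiplied by $Z_F^2m^*/m$. This factor is familiar from weak-coupling pairing theory [16].

Away from the Fermi surface the remaining self-energy is of second order and is not enhanced by $\ln(E_F/T)$. Its large-$k$ tail, of order $na_F^2k$ for $k\lesssim1/|a_F|$, changes $R/k_F$ only by $O(x^2\ln|x|)$. The Thouless criterion thus reads

$$-\frac{\pi}{2x}=Z_F^2\,\frac{m^*}{m}\,\ln\frac{E_F}{T_c}+\ln\frac{8e^{\gamma-2}}{\pi}+o(x).$$

By Eq. (26), $Z_F^2m^*/m=1-8(1+8\ln2)x^2/15\pi^2$. Since the logarithm equals $-\pi/2x+O(1)$, we obtain

$$\lambda_0=0,\qquad\lambda_1=\frac{4(1+8\ln2)}{15\pi}\qquad(\ell=2).\tag{29}$$

The $(GG)G$ and $(GG)G_0$ approaches therefore have the same $T_c$ to this order, although their values of $\mu_2$ differ. Equation (29) fixes the slope fitted for $(GG)G$ in Ref. [9], where the expansion variable is $-x$.

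**Table II.** Weak-coupling slopes, and values of $T_c/E_F$ at $x=-1$.

| Approach | $\lambda_1$ | $T_c/E_F$ with $\lambda_0$ only | with $\lambda_0$ and $\lambda_1$ | numerical [7] |
|---|---|---|---|---|
| $(G_0G_0)G_0$ | 0.1143 | 0.091 | 0.082 | 0.085 |
| $(G_0G_0)G$ | 0.3265 | 0.091 | 0.066 | 0.073 |
| $(GG)G_0$ | 0.5556 | 0.128 | 0.073 | 0.071 |
| $(GG)G$ | 0.5556 | 0.128 | 0.073 | 0.068 |

Even at $x=-1$, the new term brings all four approaches within 10% of the published numerical values. Without it, the error for $(GG)G$ is almost 90%.

## V. CONCLUDING REMARKS AND PERSPECTIVES

Equations (16), (22), and (24) give the leading interaction effects in the BEC limit for every degree of self-consistency. Equations (28) and (29) carry the BCS limit one order beyond the prefactor. These closed forms can replace extrapolations as benchmarks for numerical solutions.

They are properties of the t-matrix approaches, not of the exact gas. The latter has $a_B\simeq0.60a_F$ [17], a shift of $T_c$ linear in $a_Bn^{1/3}$ [18], and the Gorkov–Melik-Barkhudarov prefactor in weak coupling [19]. The value $a_B=0.579a_F$ of $(GG_0)G$ is the closest of the six to the exact one, but we regard this as accidental, since that approach dresses the bubble asymmetrically.

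The same expansion could be applied to schemes that go beyond the ladder approximation, such as those of Refs. [8,9].

## APPENDIX A: EVALUATION OF THE TWO-PAIR INTEGRALS

### 1. Reduction to one variable

Consider first $h(y)=e^{-\sigma y}$. Write $w=8\pi\sigma^2\int_0^\infty dx_1\,x_1e^{-\sigma x_1D}$, and similarly $w'$ with a parameter $x_2$. The integrals over $\mathbf q$ and $\mathbf q'$ are then Gaussian, with determinant $\Delta=(x_1+\frac34)(x_2+\frac34)-\frac1{16}$. With $Y=2+x_1+x_2$, they give

$$\langle h\rangle_P=-\frac1\pi\int_0^\infty\!dx_1\,dx_2\,\frac{x_1x_2}{\Delta^{3/2}}\;h'\Big(Y-\frac{P^2}{4}\Big[1+\frac{Y}{4\Delta}\Big]\Big).$$

For $P^2<2$ all arguments exceed 1. By linearity the formula then holds for every function used here, since each is a Laplace transform convergent for $y>1$.

Now $4\Delta=Y(Y-1)-(x_1-x_2)^2$. Substituting $x_1-x_2=t\sqrt{Y(Y-1)/(1+t^2)}$ and renaming $Y$ as $y$, we find

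$$\langle h\rangle_P=-\frac1\pi\int_2^\infty\!dy\int_{-t_0}^{t_0}\!dt\,\Big[\frac1{1+t^2}-\frac1{1+t_0^2}\Big]\,h'\Big(y-\frac{P^2}{4}\Big[1+\frac{1+t^2}{p}\Big]\Big),\tag{A1}$$

where $p=y-1$, $S=\sqrt{3y-4}$, and $t_0=(y-2)/S$.

At $P=0$ the integral over $t$ equals $2[\arctan t_0-t_0/(1+t_0^2)]$. An integration by parts in $y$ gives

$$\langle h\rangle=\frac2\pi\int_2^\infty\frac{dy}{S}\,\frac{(y-2)^2(3y-2)}{y^2p^2}\,h(y).\tag{A2}$$

The $P^2$ term of Eq. (A1) gives

$$I=\frac L4+\frac{K}{3\pi},\qquad K=\int_2^\infty\frac{dy}{S}\,\frac{(y-2)^3}{y\,p^2}\,f''(y).\tag{A3}$$

To obtain $J$, note that the six-dimensional divergence of $(\mathbf q,\mathbf q')\,ww'f$ integrates to zero. This gives

$$\langle-2f+8f/D+2(y-2)f'\rangle=0,$$

so that $J=\frac12\langle f-yf'\rangle$. Since $yf'=-\frac12(f+f^2)$, it follows that $4J=3M_1+M_2$.

### 2. Elementary integrals

We separate integer and half-integer powers of $y$ by means of

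$$f=\frac{1+\sqrt y}{p},\qquad f^2=\frac1p+\frac{2+2\sqrt y}{p^2},$$

$$-2f'=f^2-f+\frac1{\sqrt y},\qquad f''=\frac2{p^3}+\frac{3y^2+6y-1}{4y^{3/2}p^3}.\tag{A4}$$

*Integer powers.* Let $A_i=\int_2^\infty dy/(Sp^i)$ and $B_i=\int_2^\infty dy/(Sy^i)$. Taking $S$ as the variable gives $A_1=\varphi$ and $B_1=(\pi-\varphi)/2$. Integrating the derivatives of $S/p^i$ and $S/y$ gives

$$iA_{i+1}=(3i-\tfrac32)A_i-\sqrt2,\qquad 8B_2=3B_1-\sqrt2 .$$

Partial fractions in Eqs. (A2) and (A3) then yield

$$\begin{aligned}
\langle p^{-1}\rangle&=\tfrac2\pi(8B_2+4B_1+A_3-A_2-4A_1)=7-\tfrac1\pi\big(\tfrac{45}{4}\varphi+\tfrac{11}{2}\sqrt2\big),\\
\langle p^{-2}\rangle&=\tfrac2\pi(-8B_2-12B_1+A_4-A_3-4A_2+12A_1)=-15+\tfrac1\pi\big(\tfrac{297}{8}\varphi+\tfrac{13}{12}\sqrt2\big),\\
K_1&=2(8B_1-8A_1+8A_2-7A_3+4A_4-A_5)=8\pi-\tfrac{1539}{64}\varphi+\tfrac{305}{96}\sqrt2 ,
\end{aligned}$$

where $K_1$ is the contribution of $2/p^3$ to $K$.

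*Half-integer powers.* Let $v=S/\sqrt y$ and $u=1+v^2$, so that $y=4/(4-u)$ and $p=u/(4-u)$. Define $U_i=\int_1^{\sqrt3}dv\,u^{-i}$. Then $U_{-1}=2\sqrt3-\frac43$, $U_0=\sqrt3-1$, $U_1=\pi/12$, and

$$2i\,U_{i+1}=(2i-1)U_i+4^{-i}\sqrt3-2^{-i}.$$

Equation (A2) becomes

$$\Big\langle\frac{\sqrt y}{p}\,h\Big\rangle=\frac8\pi\int_1^{\sqrt3}dv\,\Big(1-\frac2u-\frac4{u^2}+\frac8{u^3}\Big)h .$$

The choices $h=1$, $h=1/p=4/u-1$, and $h=p/y=u/4$ give

$$\Big\langle\frac{\sqrt y}{p}\Big\rangle=\frac{11\sqrt3-16}{\pi}-\frac23,\qquad \Big\langle\frac{\sqrt y}{p^2}\Big\rangle=\frac{10}{3}+\frac{16-27\sqrt3}{3\pi},\qquad \Big\langle\frac1{\sqrt y}\Big\rangle=\frac{6\sqrt3-8}{3\pi}.$$

The rest of $K$ is

$$\begin{aligned}
K-K_1&=\int_1^{\sqrt3}dv\,\frac{(128-16u-u^2)(u-2)^3(4-u)}{4u^5}\\
&=\tfrac14\big(U_{-1}+6U_0-252U_1+1800U_2-5472U_3+7680U_4-4096U_5\big)\\
&=1+\tfrac{33}{8}\sqrt3-\tfrac{31}{12}\pi .
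\end{aligned}$$

Inserting these values into Eqs. (A3) and (A4) gives Eq. (15).

## APPENDIX B: DIRECT CALCULATION OF THE DENSITY

We rederive $X$ from the Dyson equation, without using Eq. (18). To the required order the wave vectors and energies of the thermal pairs can be set to zero. Then $2\xi_k=k^2+\kappa^2$, with $\kappa$ as in Sec. III E, and

$$s(z)=-Zn_B\,g^{(c)}(-z)+s_2(z)+s_3(z).$$

The term $s_3$ is generated by $\bar\Gamma(\tau<0)$. With $h_\pm=\xi_k\mp z-s_2(\pm z)$, iteration of Eq. (3) gives

$$g=\frac1{h_+}-\frac{Zn_B}{h_+^2h_-}+(1+c)\frac{(Zn_B)^2}{h_+^3h_-^2}+\frac{s_3}{h_+^2}+O(n_B^3).$$

The first term vanishes for $\tau<0$. Closing the frequency contour in the left half-plane, the other terms contribute to $n/2$ as follows.

(i) The second term, without $s_2$, gives $Zn_B/8\pi\kappa=n_B-\ell\chi n_B^2$, by Eq. (23).

(ii) Its expansion to first order in $s_2$ gives

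$$8\pi n_B\int_{\mathbf k}\Big[\frac{4s_2}{D^3}+\frac{\partial_zs_2}{D^2}\Big]_{z=-\xi_k}=4\pi c\,(2J-L)\,n_B^2 .$$

(iii) The third term gives $-3(1+c)(8\pi n_B)^2\int_{\mathbf k}D^{-4}=-3\pi(1+c)\,n_B^2$.

(iv) The last term has the same form as (i), with $Zn_B$ replaced by the weight $j\,n_B^2ww'(4\pi f)^2$ and $\kappa$ replaced by $\sqrt y$. It gives $2\pi j\,\langle f^2/\sqrt y\rangle\,n_B^2=4\pi jL\,n_B^2$.

The coefficient of $n_B^2$ in the sum is $(1+c-\ell)\chi-4\pi(c-j)L$, in agreement with Eq. (21).

## References

[1] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[2] A. Perali, P. Pieri, G. C. Strinati, and C. Castellani, Phys. Rev. B **66**, 024510 (2002).

[3] T. Kashimura, R. Watanabe, and Y. Ohashi, Phys. Rev. A **86**, 043622 (2012).

[4] Q. Chen, J. Stajic, S. Tan, and K. Levin, Phys. Rep. **412**, 1 (2005).

[5] R. Haussmann, Z. Phys. B **91**, 291 (1993); Phys. Rev. B **49**, 12975 (1994).

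[6] R. Haussmann, W. Rantner, S. Cerrito, and W. Zwerger, Phys. Rev. A **75**, 023610 (2007).

[7] M. Pini, P. Pieri, and G. Calvanese Strinati, Phys. Rev. B **99**, 094502 (2019), arXiv:1903.01960.

[8] L. Pisani, A. Perali, P. Pieri, and G. Calvanese Strinati, Phys. Rev. B **97**, 014528 (2018), arXiv:1712.04666.

[9] K. Zhang, J. Wu, P. Chen, D. Yuan, L. Sun, C. Li, Y. Wu, and Q. Chen, arXiv:2612.33197 (2026).

[10] X. Leyronas, Phys. Rev. A **84**, 053633 (2011).

[11] P. Pieri and G. C. Strinati, Phys. Rev. B **61**, 15370 (2000).

[12] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960).

[13] S. Tan, Ann. Phys. (N.Y.) **323**, 2971 (2008).

[14] V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958).

[15] V. A. Belyakov, Sov. Phys. JETP **13**, 850 (1961); R. Sartor and C. Mahaux, Phys. Rev. C **21**, 1546 (1980).

[16] M. A. Baranov, C. Lobo, and G. V. Shlyapnikov, Phys. Rev. A **78**, 033620 (2008), arXiv:0801.1815.

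[17] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[18] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

[19] L. P. Gorkov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).
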